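\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}

\title[The Similarity Property for $\mathcal{Z}$-stable $\mathrm{C}^{*}$-algebras]{A Short Proof of the Similarity Property for $\mathcal{Z}$-stable $\mathrm{C}^{*}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Johanesov\'a and Winter on the similarity property of $\cA\otimes\cB$, where $\cB$ is nuclear and receives unital $^{*}$-homomorphisms from the prime dimension drop algebras. Their main estimate is obtained by splitting the Hilbert space into the kernel and the closed range of a single operator. The proof also lowers their bound on the similarity degree from 5 to the optimal value 3.
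\end{abstract}

\maketitle

\section{Introduction}

Conjugating a $^{*}$-representation of a unital C$^{*}$-algebra $\cA$ by an invertible operator produces a bounded homomorphism, which in general no longer preserves adjoints. R. Kadison \cite{Ka} asked whether every unital bounded homomorphism $\pi\colon\cA\rightarrow\BH$ arises in this way; if so, $\cA$ has the \emph{similarity property}. By a theorem of U. Haagerup \cite{Ha1}, the homomorphisms which do arise are exactly those for which
\begin{equation*}
\|\pi\|_{\cb}:=\sup_{n\in\mathbb{N}}\|\pi^{(n)}\|
\end{equation*}
is finite, $\pi^{(n)}$ being $\pi$ applied entrywise to $n\times n$ matrices. G. Pisier \cite{Pi1} made the problem quantitative. His \emph{similarity degree} $d(\cA)$ is the least exponent $\alpha$ for which an estimate $\|\pi\|_{\cb}\leq C\|\pi\|^{\alpha}$ holds for all such $\pi$, and it is finite precisely when $\cA$ has the similarity property.

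A positive answer for all C$^{*}$-algebras is given in a recent preprint of OpenAI \cite{Op}, by a much longer argument involving free products and ultrapowers. Its main theorem specifies no exponent, and we make no use of it. The explicit bounds closest to our subject are the following (all algebras are unital).
\begin{itemize}
\item[(i)] Nuclear C$^{*}$-algebras have degree at most 2 (\cite{Bu}, \cite{Ch1}), and all others have degree at least 3 (\cite{Pi2}).
\item[(ii)] Factors of type $\mathrm{II}_{1}$ with property $\Gamma$ have degree 3 (\cite{Ch2}).
\item[(iii)] The degree is at most 5 for $\cA\otimes\cB$, where $\cB$ is nuclear with unital matrix subalgebras of all sizes (\cite{Po}), and for separable approximately divisible C$^{*}$-algebras (\cite{LiSh}).
\item[(iv)] $d(\cA\otimes\cB)\leq5$ whenever $\cB$ is nuclear and every prime dimension drop algebra maps unitally to $\cB$. In particular $d(\cA)\leq5$ if $\cA$ is \emph{$\cZ$-stable}, that is, $\cA\cong\cA\otimes\cZ$ for the Jiang-Su algebra $\cZ$ (\cite{JoWi}).
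\item[(v)] In (iv) it is enough that $\cB$ be nuclear without finite dimensional representations (\cite{HaLi}). For separable $\cA$ and $\cB$ one then has $d(\cA\otimes\cB)\leq3$ (\cite{QiSh}).
\end{itemize}

The purpose of this note is to simplify the proof of (iv), which is due to M. Johanesov\'a and W. Winter. Their main theorem says that if a homomorphism $\rho$ on $\cA\otimes\cB$ preserves adjoints on $\cB$, then its restriction to $\cA$ has cb-norm at most $\|\rho\|$. To prove it they pass to the fibres of a $C([0,1])$-algebra, embed $M_{n}$ into a large corner of each fibre, dispose of the complementary corner by comparison of projections, and conjugate by a flip unitary. The proofs of the more general results in (v) draw on the structure theory of von Neumann algebras: type decomposition and hyperfiniteness in \cite{HaLi}, direct integrals and property $\Gamma$ in \cite{QiSh}.

Our proof of that theorem (Theorem \ref{main} below) has none of these steps and needs no preparatory lemma. We cut the interval once, at its midpoint. On the left half we use only the matrix algebra attached to the left end-point, and on the right half only the one attached to the right end-point. Each of the two acts unitally on its own part of the Hilbert space, so there is no remainder to control, and the estimate can be read off.

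The passage from this theorem to (iv) is the short tensor product argument of \cite{JoWi}. By keeping track of the similarity used in it, we obtain $\|\pi\|_{\cb}\leq\|\pi\|^{3}$, and so recover the exponent of W. Qian and J. Shen \cite{QiSh} for the algebras in (iv), separable or not. At the end we show that for $\cZ$-stable algebras even the theory of nuclear C$^{*}$-algebras can be dispensed with.

Several ingredients come from earlier work. Matrix subalgebras of the commutant are used to control amplifications in \cite{Po} and \cite{LiSh}, and D. Hadwin and W. Li \cite{HaLi} look for them in the bidual, as we do in our last argument. The maps \eqref{eq:cones} are a variant of the two commuting cones by which dimension drop algebras are described in \cite{RoWi}. Proposition \ref{average} is the classical averaging of the inner product (\cite{Di}, \cite{Bu}, \cite{Ch1}), together with the remark that it does not increase the norm of the homomorphism on the ambient algebra. The corresponding remark for derivations is familiar; compare \cite{Ch2}.

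\section{Notation and Preliminaries}

All C$^{*}$-algebras and homomorphisms are unital, and $\otimes$ is the minimal tensor product. We identify $M_{n}(\cA)$ with $\cA\otimes M_{n}$. For a homomorphism $\rho$ on $\cA\otimes\cB$ we write $\rho_{\cA}(a):=\rho(a\otimes1)$ and $\rho_{\cB}(b):=\rho(1\otimes b)$.

The \emph{dimension drop algebra} $Z_{p,q}$ consists of the continuous functions from $[0,1]$ to $M_{p}\otimes M_{q}$ whose value at $0$ lies in $M_{p}\otimes1$ and whose value at $1$ lies in $1\otimes M_{q}$. It is \emph{prime} if $p$ and $q$ are coprime. Our hypothesis on $\cB$ will be:
\begin{equation}\label{eq:hyp}
\text{for every $n$ there are $p,q\geq n$ and a unital $^{*}$-homomorphism $Z_{p,q}\rightarrow\cB$.}
\end{equation}
This follows from the hypothesis in (iv), by taking $p=n$ and $q=n+1$. It holds for $\cZ$, which is constructed in \cite{JiSu} as a unital inductive limit of algebras $Z_{p,q}$ with $p,q\rightarrow\infty$.

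The rest of this section is needed only for the corollaries. If $\theta\colon\cA\rightarrow\cD$ is completely bounded, then $\theta\otimes\id_{\cB}$ is well defined on $\cA\otimes\cB$ and
\begin{equation}\label{eq:tensor}
\|\theta\otimes\id_{\cB}\|_{\cb}\leq\|\theta\|_{\cb}.
\end{equation}
Indeed, represent $\cB$ faithfully on a Hilbert space. The minimal norm of an algebraic tensor is the supremum of the norms obtained by compressing its second factor to subspaces of finite dimension $k$, and such a compression turns $\theta^{(n)}\otimes\id_{\cB}$ into $\theta^{(nk)}$.

To reach the exponent 3 we use the amenability of nuclear C$^{*}$-algebras. A \emph{mean} on a set is a state on the algebra of its bounded functions; we write it as an integral.

\begin{theorem}[{\cite[Theorem 3.1]{Ha2}}]\label{haagerup}
If $\cB$ is nuclear, there is a mean $\omega$ on its closed unit ball such that
\begin{equation}\label{eq:mean}
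\int\lambda(b^{*}b)\,d\omega(b)=\lambda(1)\quad\text{and}\quad\int V(b^{*},bc)\,d\omega(b)=\int V(cb^{*},b)\,d\omega(b)
\end{equation}
for all $c\in\cB$, all bounded linear forms $\lambda$ and all bounded bilinear forms $V$ on $\cB$.
\end{theorem}

In \cite{Ha2} this is phrased as the existence of a virtual diagonal which is a weak$^{*}$ limit of convex combinations of tensors $b^{*}\otimes b$ with $\|b\|\leq1$; take for $\omega$ a weak$^{*}$ cluster point of the corresponding finitely supported probability measures. For finite dimensional $\cB$ the theorem is trivial: Haar measure on the unitary group satisfies \eqref{eq:mean} for unitary $c$, and hence for all $c$.

\begin{proposition}\label{average}
Let $\cB$ be nuclear and let $\pi\colon\cA\otimes\cB\rightarrow\BH$ be a bounded homomorphism. There is an invertible $S\in\BH$ with $\|S\|,\|S^{-1}\|\leq\|\pi\|$ such that, for $\rho:=S\pi(\cdot)S^{-1}$, the map $\rho_{\cB}$ is a $^{*}$-homomorphism and $\|\rho\|\leq\|\pi\|$.
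\end{proposition}

\begin{proof}
Identify $\cB$ with $1\otimes\cB$, and define a positive operator $S$ of norm at most $\|\pi\|$ by
\begin{equation*}
\langle S\xi,S\eta\rangle=\int\langle\pi(b)\xi,\pi(b)\eta\rangle\,d\omega(b).
\end{equation*}
For a contraction $x\in\cA\otimes\cB$, the first identity in \eqref{eq:mean} gives $\langle\pi(x)\xi,\eta\rangle=\int\langle\pi(xb^{*})\pi(b)\xi,\eta\rangle\,d\omega(b)$. Hence, by the Cauchy-Schwarz inequality,
\begin{equation*}
\|\pi(x)\xi\|\leq\|\pi\|\int\|\pi(b)\xi\|\,d\omega(b)\leq\|\pi\|\|S\xi\|.
\end{equation*}
Taking $x=1$ shows that $S$ is invertible with $\|S^{-1}\|\leq\|\pi\|$. Replacing $x$ by $bx$ in the outer inequality, squaring and integrating shows that $\|S\pi(x)\xi\|\leq\|\pi\|\|S\xi\|$, so $\|\rho\|\leq\|\pi\|$. Finally, for $V(y,z):=\langle\pi(z)\xi,\pi(y^{*})\eta\rangle$ the second identity in \eqref{eq:mean} reads $\langle S\pi(c)\xi,S\eta\rangle=\langle S\xi,S\pi(c^{*})\eta\rangle$, so $\rho(c)^{*}=\rho(c^{*})$ for $c\in\cB$.
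\end{proof}

\section{The Main Results}

The following contains \cite[Theorem 3.1]{JoWi}.

\begin{theorem}\label{main}
Let $\rho\colon\cA\otimes\cB\rightarrow\BH$ be a bounded homomorphism for which $\rho_{\cB}$ is a $^{*}$-homomorphism. If there is a unital $^{*}$-homomorphism $\gamma\colon Z_{p,q}\rightarrow\cB$, then $\|\rho_{\cA}^{(n)}\|\leq\|\rho\|$ for all $n\leq\min\{p,q\}$. In particular, if $\cB$ satisfies \eqref{eq:hyp}, then
\begin{equation*}
\|\rho_{\cA}\|_{\cb}\leq\|\rho\|.
\end{equation*}
\end{theorem}

\begin{proof}
Composing $\rho$ with $\id_{\cA}\otimes\gamma$, we may assume that $\cB=Z_{p,q}$. Consider the central elements $f(t):=\min\{1,2-2t\}$ and $g(t):=\min\{1,2t\}$ of $Z_{p,q}$. As $f(1)=g(0)=0$, we can define $\varphi\colon M_{p}\rightarrow Z_{p,q}$ and $\psi\colon M_{q}\rightarrow Z_{p,q}$ by
\begin{equation}\label{eq:cones}
\varphi(y):=f\cdot(y\otimes1)\qquad\text{and}\qquad\psi(z):=g\cdot(1\otimes z).
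\end{equation}
Write $\cH=\cH_{0}\oplus\cH_{1}$, where $\cH_{0}$ is the kernel and $\cH_{1}$ the closure of the range of the selfadjoint operator $\rho_{\cB}(1-f)$. Both subspaces are invariant under $\rho$, because $f$ is central. By definition $\rho_{\cB}(f)$ is the identity on $\cH_{0}$, and since $(1-g)(1-f)=0$, the operator $\rho_{\cB}(g)$ is the identity on $\cH_{1}$.

We have $\varphi(1)=f$ and $\varphi(y)\varphi(y')=f\varphi(yy')$, so $y\mapsto\rho_{\cB}(\varphi(y))|_{\cH_{0}}$ is a unital $^{*}$-representation of $M_{p}$. Thus $\cH_{0}=\cK\otimes\mathbb{C}^{p}$ for some Hilbert space $\cK$, with $y$ acting as $1\otimes y$. Each $\rho_{\cA}(a)|_{\cH_{0}}$ commutes with this action, so it has the form $\theta(a)\otimes1$. Consequently
\begin{equation*}
\theta^{(p)}(x)=\rho\big((\id_{\cA}\otimes\varphi)(x)\big)\big|_{\cH_{0}}\qquad(x\in\cA\otimes M_{p}),
\end{equation*}
both sides being $\theta(a)\otimes y$ when $x=a\otimes y$. But $(\id_{\cA}\otimes\varphi)(x)$ is the function $t\mapsto f(t)\,x\otimes1$, whose norm is $\|x\|$. Therefore $\|\theta^{(n)}\|\leq\|\theta^{(p)}\|\leq\|\rho\|$.

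On $\cH_{0}$ the map $\rho_{\cA}$ is a direct sum of copies of $\theta$, so its $n$-th amplification there has norm at most $\|\rho\|$. The same argument with $g,\psi,q$ in place of $f,\varphi,p$ gives the same bound on $\cH_{1}$, and $\|\rho_{\cA}^{(n)}\|$ is the larger of these two norms.
\end{proof}

\begin{corollary}\label{tensor}
If $\cB$ is nuclear and satisfies \eqref{eq:hyp}, then $\|\pi\|_{\cb}\leq\|\pi\|^{3}$ for every bounded homomorphism $\pi\colon\cA\otimes\cB\rightarrow\BH$. Thus
\begin{equation*}
d(\cA\otimes\cB)\leq3.
\end{equation*}
\end{corollary}

\begin{proof}
Take $S$ and $\rho$ from Proposition \ref{average}. The commutant $\cD:=\rho_{\cB}(\cB)'$ is a C$^{*}$-algebra containing $\rho_{\cA}(\cA)$. Since $\cB$ is nuclear, $d\otimes b\mapsto d\rho_{\cB}(b)$ defines a $^{*}$-homomorphism $\mu$ on $\cD\otimes_{\max}\cB=\cD\otimes\cB$. The bounded maps $\rho$ and $\mu\circ(\rho_{\cA}\otimes\id_{\cB})$ agree on elementary tensors, so \eqref{eq:tensor} and Theorem \ref{main} give $\|\rho\|_{\cb}\leq\|\rho_{\cA}\|_{\cb}\leq\|\rho\|$. Hence
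\begin{equation*}
\|\pi\|_{\cb}\leq\|S\|\|S^{-1}\|\|\rho\|\leq\|\pi\|^{3}.\qedhere
\end{equation*}
\end{proof}

For the original exponent 5, Theorem \ref{haagerup} and Proposition \ref{average} can be skipped altogether. It suffices to quote, as is done in \cite{JoWi}, that for nuclear $\cB$ some $S$ with $\|S\|\|S^{-1}\|\leq\|\pi_{\cB}\|^{2}$ conjugates $\pi_{\cB}$ to a $^{*}$-homomorphism (\cite{Bu}, \cite{Ch1}; see also \cite{Pi2}). Then $\|\rho\|\leq\|\pi\|^{3}$, and the proof above ends with $\|\pi\|_{\cb}\leq\|\pi\|^{5}$.

The case $\cB=\cZ$ of Corollary \ref{tensor} is the result in our title. By (i), the exponent is optimal for every non-nuclear $\cA$.

\begin{corollary}\label{stable}
If $\cA$ is $\cZ$-stable, then $\|\pi\|_{\cb}\leq\|\pi\|^{3}$ for every bounded homomorphism $\pi\colon\cA\rightarrow\BH$. Thus $\cA$ has the similarity property and $d(\cA)\leq3$.
\end{corollary}

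If the interval is cut before averaging, this corollary requires only the trivial, finite dimensional case of Theorem \ref{haagerup}. We use the standard fact that a bounded homomorphism from a C$^{*}$-algebra to $\BH$ extends by weak$^{*}$ continuity to a homomorphism of the same norm on the bidual (see \cite[Lemma 2.3]{QiSh}).

\begin{proof}[Second proof of Corollary \ref{stable}]
First let $\cA$ be arbitrary and let $\pi\colon\cA\otimes Z_{p,q}\rightarrow\BH$ be a bounded homomorphism, extended to the bidual. Let $e\in(\cA\otimes Z_{p,q})^{**}$ be the kernel projection of $1-f$. It is central, and as before $fe=e$ and $g(1-e)=1-e$. So, with $\cF:=M_{p}\oplus M_{q}$,
\begin{equation*}
j(a\otimes(y,z)):=(a\otimes\varphi(y))e+(a\otimes\psi(z))(1-e)
\end{equation*}
defines a $^{*}$-homomorphism $j\colon\cA\otimes\cF\rightarrow(\cA\otimes Z_{p,q})^{**}$ with $j(a\otimes1)=a\otimes1$. Apply Proposition \ref{average} to $\pi\circ j$, using Haar measure on the unitary group of $\cF$, to obtain $S$ and $\rho$. Evaluation at the end-points maps $Z_{p,q}$ onto $\cF$, so Theorem \ref{main} applies to $\rho$ and gives
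\begin{equation}\label{eq:cube}
\|\pi_{\cA}^{(n)}\|\leq\|S\|\|S^{-1}\|\|\rho\|\leq\|\pi\|^{3}\qquad(n\leq\min\{p,q\}).
\end{equation}

Now let $\cA$ be $\cZ$-stable and let $\pi$ be a bounded homomorphism on $\cA$. Since $\cZ\cong\cZ^{\otimes\infty}$ by \cite{JiSu}, we may identify the domain of $\pi$ with the closure of the increasing union of the algebras $\cA_{k}:=\cA\otimes\cZ^{\otimes k}$. As $\cA_{k+1}=\cA_{k}\otimes\cZ$ and $\cZ$ satisfies \eqref{eq:hyp}, the estimate \eqref{eq:cube} yields $\|\pi|_{\cA_{k}}\|_{\cb}\leq\|\pi\|^{3}$ for every $k$. By density, $\|\pi\|_{\cb}\leq\|\pi\|^{3}$.
\end{proof}

\end{document}
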